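\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{On the commuting probability and the index of the Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the commuting probability of a finite group $G$ is at most $|G:F(G)|^{-\delta}$, where $\delta = 1-\log 7/\log 120 = 0.5935\ldots$, and we find all cases of equality. This determines the best exponent in a theorem of Guralnick and Robinson.
\end{abstract}

\maketitle

\section{Introduction}

If a finite group $G$ has $k(G)$ conjugacy classes, then two random elements of $G$ commute with probability $\cp(G) = k(G)/|G|$. A large value of $\cp(G)$ forces $G$ to be close to nilpotent. Indeed, by a theorem of Neumann \cite{Neu}, the index of the Fitting subgroup $F(G)$ is bounded in terms of $\cp(G)$. This paper is about the precise form of that bound.

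Guralnick and Robinson \cite{GR} proved in 2006 that $\cp(G) \leq |G:F(G)|^{-1/2}$ for every finite group $G$. (Their inequality also carries a factor $\cp(F(G))^{1/2}$, which we do not consider.) Their theorem has been applied to groups with bounded class sizes \cite{GuM} and to Gluck's conjecture \cite{CHMN}. For an almost simple group $G$, Fulman and Guralnick \cite{FG} showed that $k(G) \leq |G|^{0.41}$. As far as we know, the exponent $1/2$ has not been improved for general groups or for solvable groups. Bounds for $k(G)$ by nilpotent subgroups which need not be normal are of a different nature. For these see Liebeck and Pyber \cite{LP} and the recent papers of Tertooy \cite{Ter} and Yan \cite{Yan}.

We determine the best possible exponent. Throughout, put
$$\alpha = \frac{\log 7}{\log 120} = 0.4064\ldots.$$

\begin{thm}
\label{main}
Every finite group $G$ satisfies $\cp(G) \leq |G:F(G)|^{\alpha-1}$, that is,
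$$k(G) \leq |F(G)| \cdot |G:F(G)|^{\alpha}.$$
Equality holds if and only if $G/Z(G) \cong S_5^{\,a}$ for some $a \geq 0$ and $G' \cap Z(G) = 1$.
\end{thm}

The group $S_5^{\,a}$ has order $120^a$, trivial Fitting subgroup and $7^a$ conjugacy classes. So $\alpha$ cannot be lowered, even at the price of a constant factor. The theorem gives $k(GV) \leq |V||G|^{\alpha}$ for every faithful completely reducible $\mathbb{F}_pG$-module $V$, with no coprimeness assumption. It also shows that $|G:F(G)| \leq s^{1.685}$, where $s$ is the average size of a conjugacy class of $G$.

Two obstacles have to be passed. The first is the exponent $1/2$ for solvable groups. We prove that these satisfy $\cp(G) \leq |G:F(G)|^{-5/8}$ (Theorem \ref{solvable}) by applying the $k(GV)$ theorem twice, in different characteristics. We do not claim that $5/8$ is optimal for solvable groups. The second obstacle is that $S_5$ is extremal, so nothing may be lost when a group permutes many copies of it. For this we count the commuting pairs of a solvable permutation group according to their number of orbits (Theorem \ref{perm}). Together with an estimate for simple groups, which depends on the classification, this handles groups with trivial solvable radical (Theorem \ref{semisimple}). Theorem \ref{main} is obtained by combining the two cases.

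\section{Preliminaries}

All groups and modules are finite. We write $\cl(G)$ for a set of representatives of the conjugacy classes of $G$. If $G$ acts on a set $X$, let $k(G,X)$ be the number of $G$-orbits on pairs $(g,x) \in G \times X$ such that $g$ fixes $x$. This is the sum of the numbers $k(G_x)$ over orbit representatives $x$, and so
\begin{equation}
\label{pairs}
k(G,X) = \frac{1}{|G|} \sum_{x \in X} |G_x| \, k(G_x) = \frac{1}{|G|} \sum_{st = ts} |\mathrm{Fix}_X \langle s,t \rangle|,
\end{equation}
where the last sum is over the commuting pairs of elements of $G$.

\begin{lem}
\label{gallagher}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}
\item $k(G) \leq k(N) k(G/N)$, and in case of equality $G$ fixes every conjugacy class of $N$.
\item $k(G) \leq k(G/N,\Irr(N))$, with equality if $N$ is abelian and complemented in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Both inequalities are in \cite{Gal}, the second being the Clifford--Gallagher bound. The first holds because at most $k(N)$ classes of $G$ lie above each class of $G/N$. So equality forces $N$ to contain $k(N)$ classes of $G$. If $N$ is abelian and complemented, then each $\theta \in \Irr(N)$ extends to $G_\theta$, and exactly $k(G_\theta/N)$ irreducible characters of $G$ lie above $\theta$.
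\end{proof}

We use the $k(GV)$ theorem in the following form.

\begin{lem}
\label{kgv}
Let $L$ act faithfully on an abelian group $W$ of squarefree exponent, with $(|L|,|W|) = 1$. Then $k(L) \leq k(L,W) \leq |W|$.
\end{lem}

\begin{proof}
The fixed point $0$ contributes $k(L)$ to $k(L,W)$. With $U = \Irr(W)$ we have $k(L,W) = k(LU)$ by Lemma \ref{gallagher}(2). If $U$ is a $p$-group, then $k(LU) \leq |U|$ is the $k(GV)$ theorem \cite{GMRS}. Otherwise write $U = U_1 \times U_2$ with nontrivial factors of coprime orders, put $C = C_L(U_1)$, and apply induction to the normal subgroup $CU_2$ and its quotient $(L/C)U_1$.
\end{proof}

We also need two results of Thompson (see \cite[Theorems 5.3.4 and 5.3.11]{Gor}).

\begin{lem}
\label{thompson}
Let $Q$ be a $p$-group.
\begin{enumerate}
\item Suppose that $A \times B$ acts on $Q$, where $A$ is a $p'$-group and $B$ is a $p$-group. If $A$ centralizes $C_Q(B)$, then $A$ centralizes $Q$.
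\item $Q$ has a characteristic subgroup of class at most $2$ on which every nontrivial $p'$-automorphism of $Q$ acts nontrivially.
\end{enumerate}
\end{lem}

\section{Solvable groups}

The aim of this section is the following bound.

\begin{thm}
\label{solvable}
If $G$ is solvable, then $k(G) \leq |F(G)| \cdot |G:F(G)|^{3/8}$.
\end{thm}

We begin by sorting elements according to their $p$-parts, a standard device in this subject.

\begin{lem}
\label{sections}
Let $H$ be solvable, $V$ a faithful $\mathbb{F}_pH$-module and $P$ a Sylow $p$-subgroup of $H$. Then
$$k(H,V) \leq \sum_{x \in \cl(P)} |C_V(x)|.$$
\end{lem}

\begin{proof}
For $x \in \cl(P)$ fix a Hall $p'$-subgroup $L_x$ of $C_H(x)$. By the theorems of Sylow and Hall, every pair $(h,v)$ with $v \in C_V(h)$ is $H$-conjugate to a pair $(xs,u)$ with $x \in \cl(P)$, $s \in L_x$ and $u \in C_V(x) \cap C_V(s)$. Hence $k(H,V) \leq \sum_x k(L_x,C_V(x))$. By Lemma \ref{thompson}(1), $L_x$ is faithful on $C_V(x)$. Now apply Lemma \ref{kgv}.
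\end{proof}

The next lemma, which is of Hall--Higman type, lets us pass from $V$ to a module on which $P$ acts coprimely.

\begin{lem}
\label{commutator}
Let a cyclic $p$-group $\langle x \rangle$ act on a nilpotent $p'$-group $L$ of class at most $2$. Let $V$ be an $\mathbb{F}_p[L \rtimes \langle x \rangle]$-module on which $L$ is faithful. Then $|[L/L',x]| \leq |[V,x]|^2$.
\end{lem}

\begin{proof}
We use induction on $|L|+|V|$. Put $L_1 = [L,x]$. Then $[L_1,x] = L_1$ by coprimeness, and $[L/L',x]$ is a quotient of $L_1/L_1'$. So we may assume that $L = [L,x] \neq 1$. Then $x$ has no nontrivial fixed points on $L/L'$, and we must show that $|L/L'| \leq |[V,x]|^2$.

Suppose that $U$ is a proper nonzero submodule of $V$, and put $K = C_L(U)$. By coprimeness $K$ is faithful on $V/U$. The group $KL'/L' = [KL'/L',x]$ is a quotient of $[K/K',x]$, so induction gives
$$|L/L'| = |L/KL'| \cdot |KL'/L'| \leq |[U,x]|^2 \cdot |[V/U,x]|^2 \leq |[V,x]|^2.$$
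Thus we may assume that $V$ is irreducible. Put $Z = Z(L)$ and $A = [Z,x]$.

Suppose that $A \neq 1$. Since $A$ is normal in $L\langle x \rangle$, we have $C_V(A) = 0$. Over the algebraic closure, $V$ is therefore a direct sum of weight spaces for nontrivial linear characters of $A$. As $A = [A,x]$, none of these spaces is fixed by $x$. Hence $\dim C_V(x) \leq \frac12 \dim V$, and Lemma \ref{kgv} gives $|L/L'| \leq k(L) \leq |V| \leq |[V,x]|^2$.

Now suppose that $x$ centralizes $Z$. Then $Z \leq L'$, so $Z = L'$ and $L$ is nonabelian. By Schur's lemma $Z$ is a cyclic subgroup, of order $e \geq 2$ say, of the multiplicative group of the field $E = \mathrm{End}_{L\langle x \rangle}(V)$. In particular $|E| > e$. Write $|L:Z| = d^2$. A faithful absolutely irreducible representation of $L$ has degree $d$, so $n = \dim_E V \geq d$. It remains to show that $|[V,x]| \geq d$.

Since $x$ is fixed-point-free on $L/Z$, every coset of $Z$ in $L$ contains an element $y = [l,x]$ with $l \in L$. For such an element $\dim_E [V,y] \leq 2 \dim_E [V,x]$.

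If $e = 2$, then $L/Z$ has exponent $2$ but $L$ does not. So we can choose $y$ with $y^2 = -1$. Then $[V,y] = V$ and $|[V,x]| \geq 3^{d/2} \geq d$.

If $e \geq 3$, choose $y$ so that $[y,u]$ generates $Z$ for some $u \in L$. The powers of $u$ carry $C_V(y)$ to eigenspaces of $y$ for $e$ different eigenvalues, so $\dim_E C_V(y) \leq n/3$. Hence $\dim_E [V,x] \geq n/3$ and $|[V,x]| \geq 4^{d/3} \geq d$.
\end{proof}

\begin{lem}
\label{linear}
Let $H$ be solvable with $O_p(H) = 1$, and let $V$ be a faithful $\mathbb{F}_pH$-module. Then $k(H,V) \leq |V| \cdot |H|^{3/8}$.
\end{lem}

\begin{proof}
The $p'$-group $F(H)$ contains its centralizer, so a Sylow $p$-subgroup $P$ of $H$ acts faithfully on it. Applying Lemma \ref{thompson}(2) to each Sylow subgroup of $F(H)$, we find a characteristic subgroup $L$ of $F(H)$, of class at most $2$, on which $P$ is faithful. Then $P$ is faithful on $W = L/\Phi(L)$, and $|W||P| \leq |H|$. By Lemma \ref{commutator},
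$$\frac{|C_V(x)|}{|V|} \leq \Big( \frac{|C_W(x)|}{|W|} \Big)^{1/2} \qquad (x \in P).$$

By \eqref{pairs} and Lemma \ref{kgv}, we have $\sum_{w \in W} k(P_w)^2 \leq |P| \, k(P,W) \leq |P||W|$. Since $|x^P| \geq |x^{P_w}|$, the Cauchy--Schwarz inequality gives
$$\sum_{x \in \cl(P)} |C_W(x)| = \sum_{w \in W} \sum_{x \in P_w} \frac{1}{|x^P|} \leq \sum_{w \in W} k(P_w) \leq |W| \cdot |P|^{1/2}.$$
Using Lemma \ref{sections} and the Cauchy--Schwarz inequality once more, we obtain
$$\frac{k(H,V)}{|V|} \leq \sum_{x \in \cl(P)} \Big( \frac{|C_W(x)|}{|W|} \Big)^{1/2} \leq k(P)^{1/2} |P|^{1/4}.$$
Now $k(P) \leq |W|$ by Lemma \ref{kgv}, and $k(P) \leq |P|$. So $k(P) \leq |W|^{3/4}|P|^{1/4}$, and the right-hand side is at most $(|W||P|)^{3/8} \leq |H|^{3/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}]
By Gasch\"utz's theorem \cite[III.4]{Hup}, $G/\Phi(G)$ is a semidirect product $HV$, where $H \cong G/F(G)$ acts faithfully on $V = F(G)/\Phi(G)$ and $V$ is a direct sum of irreducible modules, possibly of different characteristics. As $k(G) \leq |\Phi(G)| \, k(HV)$, it suffices to prove that $k(HV) \leq |V||H|^{3/8}$ for all such pairs with $H$ solvable.

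If $V$ is irreducible of characteristic $p$, then $O_p(H) = 1$ and $k(HV) = k(H,\Irr(V))$, so Lemma \ref{linear} applies. If $V = V_1 \oplus V_2$ with nonzero summands, put $C = C_H(V_1)$. This group is faithful on $V_2$, and completely reducible by Clifford's theorem. We have $k(HV) \leq k(CV_2) \, k((H/C)V_1)$, and induction finishes the proof.
\end{proof}

\section{Permutation groups}

For $U \leq S_m$ let $\ind U$ be $m$ minus the number of orbits of $U$, and write $\ind x$ for $\ind \langle x \rangle$. For $T \leq S_m$ and $z > 0$ put
$$h_T(z) = \frac{1}{|T|} \sum_{st = ts} z^{\ind \langle s,t \rangle},$$
the sum being over the commuting pairs of elements of $T$.

\begin{thm}
\label{perm}
If $T \leq S_m$ is solvable, then $h_T(2/5) \leq |T|^{1/3}$.
\end{thm}

\begin{proof}
We first show by induction on $m$ that every subgroup $P \leq S_m$ of order $3^a$ satisfies
\begin{equation}
\label{three}
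\sum_{x \in P} 3^{-\ind x} \leq (11/9)^a.
\end{equation}
We may assume that $P \neq 1$ and that $P$ has no fixed points. Then $m = 3n$, and by Sylow's theorem we may take $P \leq C_3 \wr S_n$. Let $K \leq \mathbb{F}_3^n$ be the intersection of $P$ with the base group, and let $\overline{P} \leq S_n$ be the image of $P$.

Fix $y \in \overline{P}$ with $c$ cycles. For $x \in P$ above $y$, let $v(x) \in \mathbb{F}_3^c$ be the vector of cycle products of $x$, and let $w(x)$ be the number of its nonzero entries. A cycle of $y$ lifts to three cycles of $x$ if its product is zero, and to one cycle otherwise. Hence $\ind x = 3 \ind y + 2w(x)$.

As $x$ runs over the coset of $K$ above $y$, the vector $v(x)$ runs over an affine subspace of some dimension $b \leq \dim K$. Each value is taken at most $3^{n-c} = 3^{\ind y}$ times. This subspace projects bijectively onto some $b$ of the coordinates. Counting nonzero entries only in these, we see that the coset contributes at most
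$$3^{-2\ind y}(1+2/9)^{b} \leq 3^{-\ind y}(11/9)^{\dim K}$$
to the sum. Summing over $y$ and applying induction to $\overline{P}$ proves \eqref{three}.

Now let $P$ be a Sylow $3$-subgroup of $T$ and let $V = \mathbb{F}_3^m$ be the permutation module. By \eqref{pairs}, Lemma \ref{sections} and \eqref{three}, and since $(11/9)^5 < 3$,
$$h_T(1/3) = \frac{k(T,V)}{|V|} \leq \sum_{x \in P} 3^{-\ind x} \leq |T|^{1/5}.$$
Also $h_T(1) = k(T) \leq |T|$. Since $(5/2)^6 > 3^5$, H\"older's inequality gives
\[
h_T(2/5) \leq h_T(3^{-5/6}) \leq h_T(1)^{1/6} \, h_T(1/3)^{5/6} \leq |T|^{1/3}. \qedhere
\]
\end{proof}

\section{Simple groups}

For a nonabelian simple group $S$ and a subgroup $O$ of $\Out(S)$, put
$$\kappa(S,O) = \frac{1}{|O|} \sum_{\theta \in \Irr(S)} |O_\theta|^2.$$
Orders, outer automorphism groups and the character tables of small groups are taken from \cite{ATLAS}.

\begin{lem}
\label{simple}
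Let $S$ be a nonabelian simple group and $O \leq \Out(S)$. Then
\begin{enumerate}
\item $|\Out(S)| \leq \frac25 |S|^{2/5}$;
\item $\kappa(S,O) \leq (|S||O|)^{2/5}$, unless $S = A_5$ and $|O| = 2$, in which case $\kappa(S,O) = 7$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $o = |\Out(S)|$. For (1) it suffices to show that $100\, o^5 \leq |S|^2$. For a group of Lie type over $\mathbb{F}_q$ we write $q = p^f$, and we let $d$ be the order of the group of outer diagonal automorphisms. Note that $f^3 \leq q^2/2$.

Case 1. $S = PSL_2(q)$ with $q \geq 5$. Here $o = df$ and $|S| = q(q^2-1)/d$. Part (1) is checked directly for $q \leq 9$, and follows from $df \leq q/4$ for $q \geq 11$. For $q \leq 9$ part (2) is read off from the following values.
$$\begin{array}{c|cc|cc|cc|ccc}
q & 5 & 5 & 7 & 7 & 8 & 8 & 9 & 9 & 9 \\
|O| & 1 & 2 & 1 & 2 & 1 & 3 & 1 & 2 & 4 \\ \hline
\kappa(S,O) & 5 & 7 & 6 & 9 & 9 & 11 & 7 & \leq 11 & 16
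\end{array}$$

Let $q \geq 11$. Apart from two characters if $q$ is even and four if $q$ is odd, the irreducible characters of $S$ have degree $q \pm 1$ and are invariant under $PGL_2(q)$. They are labeled by distinct elements $\lambda + \lambda^{-1}$ of $\mathbb{F}_q \setminus \{\pm 2\}$, where $\lambda^{q \mp 1} = 1$, and the field automorphisms act on the labels as the Galois group of $\mathbb{F}_q$. So an automorphism of $S$ with nontrivial field part fixes at most $\sqrt{q}-d$ of them.

Let $\overline{O}$, of order $e$, be the image of $O$ in the group of field automorphisms, and write $|O| = d_0 e$ with $d_0 \leq d$. By the above, a nontrivial element of $\overline{O}$ lies in the image of $O_\theta$ for at most $\sqrt{q}+2$ characters $\theta$. Counting pairs of elements of $\overline{O}$ gives
$$\kappa(S,O) \leq \frac{d_0}{e} \Big( k(S) + (e^2-1)(\sqrt{q}+2) \Big).$$
Since $k(S) \leq (q+5)/d$ and $d_0/d \leq (d_0/d)^{2/5}$, it is enough to show that
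$$\frac{q+5}{e} + d \Big( e - \frac1e \Big) (\sqrt{q}+2) \leq e^{2/5} (q^3-q)^{2/5}.$$
For $e = 1$ this holds since $q \geq 11$. If $2 \leq e \leq f$, then $q \geq 16$, $\sqrt{q}+2 \leq 1.5\sqrt{q}$ and $df^{3/5} \leq 0.8 \sqrt{q}$. After division by $e^{2/5}$, the left-hand side is at most $0.5q + 1.2q$, while the right-hand side exceeds $1.73q$.

\smallskip
In the remaining cases we give a number $b \geq k(S)$ with $b^5 \geq 100\, o^2$ and
\begin{equation}
\label{enough}
b^5 o^3 \leq |S|^2.
\end{equation}
Then (1) follows, and so does (2), because $\kappa(S,O) \leq b|O| \leq b\, o^{3/5} |O|^{2/5}$. The condition $b^5 \geq 100\, o^2$ is immediate for each choice below, so we verify only \eqref{enough}.

Case 2. $S$ is one of the following groups. We take $b = k(S)$.
$$\begin{array}{l|r|r|r||l|r|r|r}
S & k(S) & o & |S| & S & k(S) & o & |S| \\ \hline
A_7 & 9 & 2 & 2520 & PSU_4(2) & 20 & 2 & 25920 \\
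A_8 & 14 & 2 & 20160 & PSU_4(3) & 20 & 8 & 3265920 \\
PSL_3(3) & 12 & 2 & 5616 & G_2(3) & 23 & 2 & 4245696 \\
PSU_3(3) & 14 & 2 & 6048 & PSL_4(3) & 29 & 4 & 6065280
\end{array}$$
Recall that $PSL_4(2) \cong A_8$ and $PSp_4(3) \cong PSU_4(2)$.

Case 3. $S$ is $A_n$ with $n \geq 9$, a sporadic group, or the Tits group. Here $o \leq 2$. Garonzi and Mar\'oti \cite[Theorem 1.1]{GM} proved that $k(X) \leq 5^{(n-1)/3}$ for all $X \leq S_n$ with $n \geq 4$. With this value of $b$, inequality \eqref{enough} holds for $A_9$, and hence for all $n \geq 9$. For the other groups, either $k(S) \leq 21$ and $|S| \geq 7920$, or $k(S) \leq 194$ and $|S| > 10^7$. We take $b = 21$ or $b = 194$ accordingly.

Case 4. $S$ is a Suzuki or Ree group with $q \geq 8$. Here $o = f$. The class numbers of ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$ are $q+3$, $q+8$ and $q^2+4q+17$ (see \cite{FG}). In the first two cases take $b = 2q$ and use $|S| > q^5/2$. In the third take $b = 2q^2$ and use $|S| > q^{26}/2$.

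Case 5. $S$ is $PSL_3(q)$, $PSU_3(q)$, $PSp_4(q)$ or $G_2(q)$, with $q \geq 4$. In the first two families $k(S) \leq (q^2+q+12)/d$ by \cite{SF}, so we take $b = 2q^2/d$. As $o = 2df$ and $|S| > 0.92\,q^8/d$, we get $b^5o^3 \leq 128\, q^{12}/d^2 \leq |S|^2$. In the other two families $k(S) \leq q^2+5q+10$ by \cite{Sri}, \cite{Eno} and \cite{FG}, so we take $b = 3q^2$. As $o \leq 2f$ and $|S| > q^{10}/4$, we get $b^5o^3 \leq 972\, q^{12} \leq |S|^2$.

Case 6. $S$ is any other simple group. Then $S$ is of Lie type, and the ambient algebraic group has rank $r \geq 3$ and dimension $D$, say. We have $|S| > q^D/(2d)$ and $o = dfg$ with $g \leq 6$. By \cite{FG} we may take $b = Cq^r$, where $C = 8.26$ for linear and unitary groups and $C = 27.2$ in general. So it is enough to show that
$$4C^5 d^5 f^3 g^3 \leq q^{2D-5r}.$$

For linear and unitary groups $g = 2$, and it suffices that $1.24 \cdot 10^6\, d^5f^3 \leq q^{2r^2-r}$. If $r = 3$, then $q \geq 4$ by Case 2, and the inequality holds since $d = 1$ for $q = 4$ and $d \leq 4$ for $q \geq 5$. If $(r,q) = (4,2)$, then $d = f = 1$. Otherwise $d \leq q+1$ shows that the left-hand side is less than $5 \cdot 10^6 q^7$, which is enough.

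For the other types $4C^5 < 2^{26}$. If $r = 3$, then $2D-5r = 27$, $g = 1$ and $d = (2,q-1)$, and the inequality holds. If $r \geq 4$, then $2D - 5r \geq 36$ and $d \leq 4$. The left-hand side is less than $2^{43}q^2$, which is enough if $q \geq 3$ or $S = {}^2E_6(2)$. In the remaining groups $q = 2$ and $d = f = 1$, so the left-hand side is less than $2^{34}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first treat a group with a unique minimal normal subgroup. As in \cite{KR} and \cite{GM}, we filter the base group of a wreath product one coordinate at a time. We do this inside the Clifford--Gallagher sum, keeping track of the characters, so that the top group contributes $h_T(2/5)$ rather than $k(T)$.

\begin{lem}
\label{monolithic}
Let $N$ be a nonabelian minimal normal subgroup of $G$ such that $C_G(N) = 1$ and $G/N$ is solvable. Then $k(G) \leq |G|^\alpha$, with equality only if $G \cong S_5$.
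\end{lem}

\begin{proof}
Write $N = S^m$ with $S$ simple. Then $X = G/N$ is a subgroup of $\Out(S) \wr S_m$, acting on $\Irr(N) = \Irr(S)^m$ in the product action. Put $K = X \cap \Out(S)^m$, so that $T = X/K$ is a solvable transitive subgroup of $S_m$.

Let $K_i$ consist of the elements of $K$ whose first $i$ coordinates are trivial, and let $O_i$ be the projection of $K_{i-1}$ to the $i$th coordinate. Then $|K| = \prod_i |O_i|$. For $\theta = (\theta_1,\ldots,\theta_m) \in \Irr(N)$, the group $K_\theta \cap K_{i-1}$ projects into $(O_i)_{\theta_i}$, so $|K_\theta| \leq \prod_i |(O_i)_{\theta_i}|$.

Let $T(\theta)$ be the group of those $t \in T$ for which $\theta_i$ and $\theta_{t(i)}$ lie in the same $\Out(S)$-orbit for every $i$. The image of $X_\theta$ in $T$ lies in $T(\theta)$. Counting commuting pairs gives
$$|X_\theta| \, k(X_\theta) \leq |K_\theta|^2 \, |T(\theta)| \, k(T(\theta)).$$
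For $\chi \in \Irr(S)$ put $w_i(\chi) = |(O_i)_\chi|^2/|O_i|$. By Lemma \ref{gallagher}(2) and \eqref{pairs},
\begin{equation}
\label{weighted}
k(G) \leq \frac{1}{|X|} \sum_\theta |X_\theta| \, k(X_\theta) \leq \frac{1}{|T|} \sum_{st = ts} \ \sum_{\theta \,:\, s,t \in T(\theta)} \ \prod_{i=1}^m w_i(\theta_i).
\end{equation}

Put $a_i = (|S||O_i|)^\alpha$. Since $\alpha > 2/5$ and $120^\alpha = 7$, Lemma \ref{simple}(2) gives
$$\sum_{\chi \in \Irr(S)} w_i(\chi) = \kappa(S,O_i) \leq a_i,$$
with equality only if $S = A_5$ and $|O_i| = 2$. For a single $\Out(S)$-orbit $\Theta$ on $\Irr(S)$, Lemma \ref{simple}(1) gives
$$\sum_{\chi \in \Theta} w_i(\chi) \leq \sum_{\chi \in \Theta} |\Out(S)_\chi| = |\Out(S)| \leq \tfrac25 a_i.$$

Fix commuting elements $s,t \in T$ and choose one point in each orbit of $\langle s,t \rangle$. If $s,t \in T(\theta)$, then the components of $\theta$ at the chosen points determine the $\Out(S)$-orbits of the other $\ind \langle s,t \rangle$ components. So the inner sum in \eqref{weighted} is at most $(2/5)^{\ind \langle s,t \rangle} \prod_i a_i$. By Theorem \ref{perm},
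$$k(G) \leq (|N||K|)^\alpha \, h_T(2/5) \leq (|N||K|)^\alpha \, |T|^{1/3} \leq |G|^\alpha.$$
Equality forces $T = 1$. Then $m = 1$ and $\kappa(S,O_1) = a_1$, so $G \cong S_5$.
\end{proof}

\begin{thm}
\label{semisimple}
If $G$ has trivial solvable radical, then $k(G) \leq |G|^\alpha$, with equality if and only if $G \cong S_5^{\,a}$ for some $a \geq 0$.
\end{thm}

\begin{proof}
The groups $S_5^{\,a}$ give equality. For the rest we use induction on $|G|$, and we may assume that $G \neq 1$.

Suppose that $G$ has a normal subgroup $M$ with $1 < M < G$ such that $G/M$ has trivial solvable radical. The radical of $M$ is also trivial, so $k(G) \leq k(M)k(G/M) \leq |G|^\alpha$. If equality holds, then $M$ and $G/M$ are direct powers of $S_5$, and $G$ fixes every class of $M$. So $G$ normalizes each direct factor $S_5$ of $M$, and therefore induces inner automorphisms on $M$. Hence $G = M \times C_G(M) \cong M \times G/M$.

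Suppose now that there is no such $M$, and let $N$ be a minimal normal subgroup of $G$. The group $G/C_G(N)$ is nontrivial and has trivial solvable radical, so $C_G(N) = 1$. Likewise the preimage in $G$ of the solvable radical of $G/N$ must be $G$. Thus Lemma \ref{monolithic} applies.
\end{proof}

We can now prove Theorem \ref{main}. Let $R$ be the solvable radical of $G$ and put $F = F(G) = F(R)$. By Theorems \ref{solvable} and \ref{semisimple}, and since $3/8 < \alpha$,
$$k(G) \leq k(R) \, k(G/R) \leq |F| \cdot |R:F|^{3/8} \cdot |G:R|^{\alpha} \leq |F| \cdot |G:F|^\alpha.$$

Suppose that equality holds throughout. Then $R = F$, $k(F) = |F|$ and $G/F \cong S_5^{\,a}$. By Lemma \ref{gallagher}(1) the abelian group $F$ is central, so $F = Z(G)$. Moreover $\cp(G) = \cp(G/F)$, which means that any two elements of $G$ which commute modulo $F$ commute.

Let $G_1,\ldots,G_a$ be the preimages of the factors $S_5$. They commute with each other. The last term $D_i$ of the derived series of $G_i$ is $A_5$ or $SL_2(5)$. The latter is impossible, since there a four-group of $A_5$ lifts to $Q_8$. The group $G_i/D_i$ has a central subgroup of index $2$ and so is abelian. Hence $G' = D_1 \times \cdots \times D_a \cong A_5^{\,a}$, and $G' \cap Z(G) = 1$.

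Conversely, let $G/Z(G) \cong S_5^{\,a}$ and $G' \cap Z(G) = 1$. Then $F(G) = Z(G)$, and elements which commute modulo $Z(G)$ commute. So $\cp(G) = (7/120)^a = |G:F(G)|^{\alpha-1}$. This proves Theorem \ref{main}.

\end{document}
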